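\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\def\PP{\mathbb P}\def\EE{\mathbb E}\def\RR{\mathbb R}
\def\wh{\widehat}\def\wt{\widetilde}\def\T{\top}\def\eps{\varepsilon}
\def\Dt{\Delta}\def\1{\mathbf 1}\def\tr{{\rm tr}}
\def\sz{\Sigma_Z}\def\szy{\Sigma_{Z|Y}}\def\sw{\Sigma_W}
\def\X{{\bm X}}\def\Y{{\bm Y}}\def\Z{{\bm Z}}\def\W{{\bm W}}
\def\U{{\bm U}}\def\D{{\bm D}}\def\N{{\bm N}}\def\F{{\bm F}}\def\bI{{\bm I}}

\title{Short Proofs of the Minimax Rates for Discriminant Analysis\\ in Latent Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When high-dimensional features are driven by a few Gaussian mixture factors, classification on the leading principal components (PCs) is minimax optimal up to logarithmic factors. This is a theorem of Bing and Wegkamp. We give short proofs of its lower bound and of the matching upper bound. The lower bound follows from a linear inequality for the excess risk of an arbitrary classifier and from a reflection symmetry of a posterior distribution. It uses no packing, no Kullback--Leibler divergence and no Fano inequality, and one argument covers every separation between the classes. The upper bound follows from the normal equations of a regression in the latent dimension, and is free of the condition number of the loadings. We also show that, for very small separation, the lower bound as originally stated requires the separation parameter to be read as a lower bound on the distance between the classes. For a fixed distance we give the correct rate.
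\end{abstract}

\section{Introduction}

Principal components are often computed as a first step towards classifying high-dimensional data. \citet{BW}, henceforth BW, justified this practice in the factor model
\begin{equation}\label{model}
X=AZ+W .
\end{equation}
The feature $X\in\RR^p$ and its label $Y\in\{0,1\}$ are observed, the factor $Z\in\RR^K$ and the noise $W$ are not, and the loading matrix $A$ is unknown. Their assumptions are:
\begin{itemize}
\item[(i)] $W$ is independent of $(Z,Y)$;
\item[(ii)] $W$ is centered, with covariance matrix $\sw$;
\item[(iii)] ${\rm rank}(A)=K$;
\item[(iv)] $\PP(Y=k)=\pi_k>0$ and $Z\mid Y=k\sim N_K(\alpha_k,\szy)$ for $k\in\{0,1\}$, with $\alpha_0\neq\alpha_1$ and $\szy\succ0$.
\end{itemize}
The separation $\Dt$ between the classes is defined by $\Dt^2=(\alpha_1-\alpha_0)^\T\szy^{-1}(\alpha_1-\alpha_0)$. A classifier $\wh g$ is built from a sample $\D$ of $n$ independent copies of $(X,Y)$. Its risk $R_x(\wh g)=\PP\{\wh g(X)\ne Y\mid\D\}$ is compared with the Bayes risks
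\[
R_z^*=\inf_h\PP\{h(Z)\ne Y\},\qquad R_x^*=\inf_g\PP\{g(X)\ne Y\}.
\]

The main result of BW is the minimax rate of the excess risk $R_x(\wh g)-R_z^*$. It consists of a lower bound, their Theorem 3, and of upper bounds for PC-based classifiers, their Theorems 9 and 10 and Corollary 11. Our goal is to prove both parts briefly and from first principles. No result of BW is used in the proofs. We do not revisit their results on selecting $K$ or on more than two classes.

\subsection{Contributions}

\subsubsection{Minimax lower bounds by linearization and reflection}

BW pass from the excess risk to the probability of disagreeing with the Bayes rule. They prove an approximate triangle inequality for this second loss by estimating Gaussian integrals over wedges, and apply Fano's lemma to two packings. The return to the excess risk requires a threshold that is tuned separately in each regime of $\Dt$.

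We replace these steps by two elementary lemmas. Lemma \ref{lem_lin} attaches to every classifier a vector in the unit ball, and bounds the excess risk from below by an affine function of that vector. Lemma \ref{lem_refl} shows that no estimator can be close to the true discriminant direction, because a mirror image of that direction is equally plausible. The result, Theorem \ref{thm_lower}, is a single non-asymptotic bound for all $\Dt>0$.

There is one caveat, and it concerns the original statement. If the separation is fixed at a value $\Dt=o(\sqrt{K/n})$, then part 3 of Theorem 3 in BW cannot hold, since it exceeds the excess risk of the worst classifier. We prove their theorem in all other cases and give the sharp rate in this one. We also prove part 3 without restriction when the separation is only required to be at least $\Dt$. See Corollary \ref{cor_lower} and Remark \ref{rem_phase}.

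\subsubsection{Rates of the PC-based classifier by a change of basis}

The PC-based classifier depends on the retained directions only through their span. We choose the basis of this span in which the projected feature equals $Z$ plus a small error. The classifier then comes from least squares with a nearly orthonormal $K$-dimensional design. Theorem \ref{thm_upper} treats the versions with and without an auxiliary sample together. The condition number of the loadings, which enters the assumptions and one of the rates of BW, does not appear.

\medskip
Section \ref{sec_lower} contains the lower bounds. Section \ref{sec_method} recalls the classifier, Section \ref{sec_general} bounds the excess risk by the error in the discriminant function, and Section \ref{sec_upper} gives the rates. Appendix \ref{app_lower} proves the lower bounds and can be read on its own. Appendix \ref{app_upper} proves the upper bounds, using two standard concentration inequalities stated in Appendix \ref{app_aux}.

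\medskip
\noindent{\bf Notation:} The standard normal density and distribution function are $\varphi$ and $\Phi$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\sigma_k(\cdot)$ and $\lambda_k(\cdot)$ for the $k$th largest singular value and eigenvalue, $M^+$ for the Moore--Penrose inverse, and $e_j$ for the canonical basis vectors. The orthogonal projection onto a subspace $H$, or onto the column space of a matrix $H$, is $P_H$. The subGaussian norm is $\|U\|_{\psi_2}=\inf\{t>0:\EE\exp(U^2/t^2)\le2\}$; for a random vector, it is the supremum over its projections on unit vectors. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constant factors, and $a\wedge b=\min\{a,b\}$.

\section{Excess risk and its minimax lower bounds}\label{sec_lower}

\subsection{Oracle benchmark}

Put $\ell=\log(\pi_1/\pi_0)$. By (i) and (iv), the log-odds of $Y=1$ given $(Z,W)$ equal
\begin{equation}\label{def_L}
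L=\Bigl(Z-\frac{\alpha_0+\alpha_1}{2}\Bigr)^\T\szy^{-1}(\alpha_1-\alpha_0)+\ell,
\qquad L\mid Y\sim N\bigl(\ell+(Y-\tfrac12)\Dt^2,\ \Dt^2\bigr).
\end{equation}
Thus $\1\{L\ge0\}$, which has risk $R_z^*$, is optimal among all functions of $(Z,W)$. In particular $R_x^*\ge R_z^*$.

\begin{lemma}\label{lem_cap}
Assume {\rm (i)--(iv)} and $\pi_0=\pi_1$. Then $R_z^*=\Phi(-\Dt/2)$, and every classifier $g$ satisfies $R_x(g)-R_z^*\le\Dt/\sqrt{2\pi}$.
\end{lemma}
\begin{proof}
The value of $R_z^*$ follows from \eqref{def_L}. Since $R_x(g)=1-R_x(1-g)\le1-R_z^*$, the excess risk is at most $\Phi(\Dt/2)-\Phi(-\Dt/2)\le\Dt\varphi(0)$.
\end{proof}

\subsection{Minimax lower bounds}

Following BW, let $\Theta(\lambda,\sigma,\Dt)$ be the set of models $\theta$ that satisfy (i)--(iv), have separation $\Dt$, and obey
\[
\pi_0=\pi_1,\qquad \lambda_j(\sw)\asymp\sigma^2\ \ (j\le p),\qquad \lambda_k(A\szy A^\T)\asymp\lambda\ \ (k\le K).
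\]
Our lower bounds use only models in which $W$ is Gaussian and both relations $\asymp$ are equalities. Define
\[
(\omega_n^*)^2=\frac Kn+\frac{\sigma^2}{\lambda}\Dt^2+\frac{\sigma^4p}{\lambda^2n}\Dt^2,
\qquad
(\omega_n^x)^2=\frac Kn+\frac{\sigma^4(p-K)}{\lambda^2n}(1\wedge\Dt^2).
\]

\begin{thm}\label{thm_lower}
Let $2\le K<p$, $\sigma^2\le\lambda$ and $\sigma^2p\le\lambda n$. There is an absolute constant $c>0$ such that, for every $\Dt>0$,
\begin{align}
\inf_{\wh g}\sup_{\theta\in\Theta(\lambda,\sigma,\Dt)}\PP_\theta\Bigl\{R_x(\wh g)-R_z^*\ge c\min\Bigl(\frac{(\omega_n^*)^2}{\Dt},\Dt\Bigr)e^{-\Dt^2/8}\Bigr\}&\ge\frac14,\label{lb_z}\\
\inf_{\wh g}\sup_{\theta\in\Theta(\lambda,\sigma,\Dt)}\PP_\theta\Bigl\{R_x(\wh g)-R_x^*\ge c\min\Bigl(\frac{(\omega_n^x)^2}{\Dt},\Dt\Bigr)e^{-\Dt_x^2/8}\Bigr\}&\ge\frac14,\label{lb_x}
\end{align}
where $\Dt_x^2=\Dt^2\lambda/(\lambda+\sigma^2)$ and $\wh g$ ranges over all classifiers.
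\end{thm}
\begin{proof}
See Appendix \ref{app_lower}.
\end{proof}

The three regimes in Theorem 3 of BW follow at once. Their smallness conditions on $K/(n\wedge p)$, $\sigma^2/\lambda$ and $\sigma^2p/(\lambda n)$ imply ours, and their condition $\sigma^2/\lambda\to0$ in the second regime is not needed.

\begin{cor}\label{cor_lower}
Under the conditions of Theorem \ref{thm_lower} and $K\le n$, there is a constant $c>0$ such that
\[
\inf_{\wh g}\sup_{\theta\in\Theta(\lambda,\sigma,\Dt)}\PP_\theta\{R_x(\wh g)-R_z^*\ge c\,\psi_n\}\ge1/4
\]
in each of the following cases:
\begin{enumerate}
\item $\Dt\asymp1$ and $\psi_n=(\omega_n^*)^2$;
\item $\Dt\to\infty$ and $\psi_n=(\omega_n^*)^2\exp\{-[1/8+o(1)]\Dt^2\}$;
\item $\Dt\to0$, $\Dt\gtrsim\sqrt{K/n}$ and $\psi_n=\omega_n^*\min\{\omega_n^*/\Dt,1\}$.
\end{enumerate}
Case 3 holds without the condition $\Dt\gtrsim\sqrt{K/n}$ if the supremum is over $\bigcup_{\Dt'\ge\Dt}\Theta(\lambda,\sigma,\Dt')$.
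\end{cor}
\begin{proof}
In all three cases $(\omega_n^*)^2\le K/n+2\Dt^2\lesssim\Dt^2$, so the minimum in \eqref{lb_z} is of order $(\omega_n^*)^2/\Dt$. In case 2, $1/\Dt=\exp\{-o(\Dt^2)\}$. For the last claim, if $\Dt<\sqrt{K/n}$, apply \eqref{lb_z} at $\Dt'=\sqrt{K/n}\le1$. The minimum there equals $\Dt'\ge\omega_n^*/\sqrt3$.
\end{proof}

As BW note, the third term of $(\omega_n^*)^2$ is dominated by the second. It matters for the benchmark $R_x^*$, for which they obtain a lower bound as a byproduct (their Remark 5). This is recovered by \eqref{lb_x}: when $\Dt\to\infty$, the ratio between $\Dt^2$ and $1\wedge\Dt^2$ is again absorbed in the exponent.

\begin{remark}[Very small separation]\label{rem_phase}
Suppose $\Dt=o(\sqrt{K/n})$. Then $\psi_n=\omega_n^*\ge\sqrt{K/n}$ in case 3, while by Lemma \ref{lem_cap} no classifier has excess risk above $\Dt$. So the condition $\Dt\gtrsim\sqrt{K/n}$, which is absent from BW, is necessary when the separation equals $\Dt$. Their construction needs it too, since it uses unit vectors with a component of length of order $\sqrt{K/n}/\Dt$. For $\Dt\le\sqrt{K/n}\le1$, Lemma \ref{lem_cap} and \eqref{lb_z} show that the minimax rate over $\Theta(\lambda,\sigma,\Dt)$ is exactly $\Dt$.
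\end{remark}

\begin{remark}[Proof technique]
We keep two ideas of BW: splitting the excess risk at $R_x^*$, and varying either the class means or one column of $A$. After rescaling, both subfamilies become instances of one model with a single unknown direction $u$. In that model the excess risk of $g$ is at least a multiple of $1-u^\T v_g$, where $v_g$ does not depend on $u$. Because this expression is affine in $u$, the losses at two parameters can simply be added, and no triangle inequality has to be proved. The vector $v_g$ is the Gaussian version of the degree-one parameters of \citet{Chow}.
\end{remark}

\begin{remark}[Comparison with the existing literature]
The method of BW builds on \citet{ASW} and \citet{CZ}. For isotropic Gaussian classes in dimension $d$, a lower bound of order $e^{-\Dt^2/8}d/(n\Dt)$ is due to \citet{Li}; see also its restatement in \citet{DWR}. \citet{GGM} obtain, by a packing argument, a rate of the form $\min\{\omega,\omega^2/\Dt\}$ in a functional model with separation at least $\Dt$, in line with the last claim of Corollary \ref{cor_lower}. The recent lower bound of \citet{BLR} still passes through the disagreement probability. Like BW, they change measure to a centered Gaussian, and so do we. The closest precedent for Lemma \ref{lem_refl} that we know is \citet[Appendix B]{GV}, who use a uniform prior on the sphere and a symmetry argument to bound the misclassification probability itself. We have not seen the linearization or the reflection used for the excess risk before.
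\end{remark}

\section{Methodology}\label{sec_method}

We recall the classifier of BW. With $\sz={\rm Cov}(Z)$, set
\[
\beta=\pi_0\pi_1\sz^{-1}(\alpha_1-\alpha_0),\qquad
\beta_0=J(\pi_1,\alpha_0^\T\beta,\alpha_1^\T\beta),\qquad G_z(z)=z^\T\beta+\beta_0,
\]
where
\[
J(q,m_0,m_1)=-\frac{m_0+m_1}{2}+q(1-q)(1-m_1+m_0)\log\frac q{1-q}.
\]
Note that $\beta=\sz^{-1}{\rm Cov}(Z,Y)$ is a regression coefficient. With $c_*=\Dt^2+(\pi_0\pi_1)^{-1}$, we have
\begin{equation}\label{eq_LG}
L=c_*G_z(Z),\qquad \beta^\T\sz\beta\le1\wedge\Dt^2 .
\end{equation}
To check this classical link between regression and discriminant analysis, put $\delta=\alpha_1-\alpha_0$. The identity $\sz=\szy+\pi_0\pi_1\delta\delta^\T$ gives $\szy^{-1}\delta=c_*\beta$. Hence $\delta^\T\beta=\Dt^2/c_*$, so that $\pi_0\pi_1(1-\delta^\T\beta)=1/c_*$ and $\beta^\T\sz\beta=\pi_0\pi_1\Dt^2/c_*$.

Let $\X$, $\Y$, $\Z$ and $\W$ have the $n$ sampled copies of $X$, $Y$, $Z$ and $W$ as rows, and let $\Pi_n$ be the $n\times n$ centering matrix. Let $\wh\pi_k$ be the sample proportion of class $k$ and $\wh\mu_k$ its sample mean feature. For a matrix $B\in\RR^{p\times K}$, define
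\[
\wh\theta=B(\Pi_n\X B)^+\Y,\qquad
\wh\beta_0=J(\wh\pi_1,\wh\mu_0^\T\wh\theta,\wh\mu_1^\T\wh\theta),\qquad
\wh G_x(x)=x^\T\wh\theta+\wh\beta_0,
\]
and $\wh g_x=\1\{\wh G_x\ge0\}$. There are two choices of $B$. The matrix $\U_K$ holds the top $K$ right singular vectors of $\Pi_n\X$. The matrix $\wt\U_K$ is computed in the same way from an independent unlabelled sample of size $n'\asymp n$.

\section{A general bound for the excess classification error}\label{sec_general}

The next lemma is the margin argument of BW (their Theorem 5), in a form that displays all regimes at once.

\begin{lemma}\label{lem_margin}
Assume {\rm (i)--(iv)}. For any $B$ and any $h>0$,
\begin{align*}
R_x(\wh g_x)-R_z^*\le{}&\PP\bigl\{c_*|\wh G_x(X)-G_z(Z)|>h\mid\D,B\bigr\}\\
&+\min\Bigl\{h,\ \frac{h^2}{\Dt}\exp\Bigl(-\frac{\Dt^2}{8}+\frac h2-\frac{(|\ell|-h)_+^2}{2\Dt^2}\Bigr)\Bigr\}.
\end{align*}
\end{lemma}
\begin{proof}
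See Appendix \ref{app_margin}.
\end{proof}

To control the first term we use the two remaining assumptions of BW:
\begin{itemize}
\item[(v)] $W=\sw^{1/2}\wt W$, where ${\rm Cov}(\wt W)=\bI_p$ and $\EE\exp(u^\T\wt W)\le\exp(\gamma^2\|u\|^2/2)$ for all $u\in\RR^p$;
\item[(vi)] $\pi_0$ and $\pi_1$ are fixed.
\end{itemize}
In the upper bounds, constants may depend on $\gamma$, $\pi_0$ and the constants in $n'\asymp n$.

\section{Rates of convergence of the PC-based classifier}\label{sec_upper}

\subsection{Upper bounds}

Write $\lambda_K=\lambda_K(A\szy A^\T)$ and $\delta_W=\|\sw\|+\tr(\sw)/n$. The two signal-to-noise ratios of BW are $\xi^*=\lambda_K/\|\sw\|$ and $\xi=\lambda_K/\delta_W\le\xi^*$. Define
\[
\omega=\sqrt{\frac{K+\log n}{n}}+\frac{1\wedge\Dt}{\sqrt{\xi^*}}+\rho,
\qquad
\rho=\begin{cases}1/\xi&\text{if }B=\U_K,\\ 0&\text{if }B=\wt\U_K.\end{cases}
\]

\begin{thm}\label{thm_upper}
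Assume {\rm (i)--(vi)}, $K\le cn$ and $\xi\ge C$, for a sufficiently small constant $c$ and a sufficiently large constant $C$. Let $B=\U_K$ or $B=\wt\U_K$. With probability $1-O(n^{-1})$, for all $a>0$ and $\omega_n=\omega\sqrt{a\log n}$,
\[
R_x(\wh g_x)-R_z^*\lesssim n^{-a}+
\begin{cases}
\omega_n\min\{1,\omega_n/\Dt\}&\text{if }\Dt\lesssim1,\\
\omega_n^2\exp\{-[1/8+o(1)]\Dt^2\}&\text{if }\Dt\to\infty,\ \omega_n\to0,\\
\omega_n^2\exp\{-[\ell^2/2+o(1)]/\Dt^2\}&\text{if }\Dt\to0,\ \omega_n\to0,\ \pi_0\ne\pi_1.
\end{cases}
\]
\end{thm}
\begin{proof}
See Appendix \ref{app_thm_upper}.
\end{proof}

\begin{remark}[Comparison with the existing literature]
Let $\kappa=\lambda_1(A\sz A^\T)/\lambda_K(A\sz A^\T)$. Theorems 9 and 10 of BW assume $K\log n\lesssim n$ and $\xi\ge C\kappa^2$, and they remark that $\xi\ge C$ suffices for $B=\U_K$. Their rates have $K\log n$ in place of $K+\log n$, and $\sqrt\kappa/\xi$ in place of $1/\xi$. Both risk bounds therefore follow from Theorem \ref{thm_upper}; see also Remark \ref{rem_aux}. In the proof, the view of projected features as a noisy invertible transformation of the factors is that of \citet{FL}, and \eqref{eq_wedin} is an instance of the argument of \citet{Wedin}.
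\end{remark}

\subsection{Optimality}

\begin{cor}\label{cor_upper}
Let $\theta\in\Theta(\lambda,\sigma,\Dt)$ satisfy {\rm (v)}, and let $K\le cn$ and $\sigma^2(1+p/n)\le c\lambda$ for a sufficiently small constant $c$. For $B=\wt\U_K$, the following hold with probability $1-O(n^{-1})$.
\begin{enumerate}
\item If $\Dt\lesssim1$, then $R_x(\wh g_x)-R_z^*\lesssim\min\{(\omega_n^*)^2/\Dt,\Dt\}\log^2n$.
\item If $\Dt\to\infty$ and $(\log n+\Dt^2)\{(K+\log n)/n+\sigma^2/\lambda\}\to0$, then
\[
R_x(\wh g_x)-R_z^*\lesssim(\omega_n^*)^2\exp\{-[1/8+o(1)]\Dt^2\}\log^2n .
\]
\end{enumerate}
\end{cor}
\begin{proof}
Here $\xi\ge C$, $\omega^2\lesssim(\omega_n^*)^2\log n$ and $1/n\le(\omega_n^*)^2$. For the first claim, take $a=1$ in Theorem \ref{thm_upper} and use Lemma \ref{lem_cap}. For the second, take $a=1+\Dt^2/\log n$, so that $n^{-a}=e^{-\Dt^2}/n$ and $\omega_n^2=\omega^2(\log n+\Dt^2)\to0$.
\end{proof}

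These bounds match \eqref{lb_z} up to logarithmic factors and the $o(1)$ in the exponent. They contain Corollary 11 of BW, because $\min\{(\omega_n^*)^2/\Dt,\Dt\}\le\omega_n^*$.

\begin{thebibliography}{99}
\bibitem[Azizyan et al.(2013)]{ASW}
Azizyan, M., Singh, A. and Wasserman, L. (2013). Minimax theory for high-dimensional Gaussian mixtures with sparse mean separation. \emph{Adv. Neural Inf. Process. Syst.} 26, 2139--2147.
\bibitem[Bing and Wegkamp(2022)]{BW}
Bing, X. and Wegkamp, M. (2022). Optimal discriminant analysis in high-dimensional latent factor models. arXiv:2210.12862.
\bibitem[Buna et al.(2026)]{BLR}
Buna, A., Liu, S. X. and Rebeschini, P. (2026). Minimax optimal early-stopped gradient descent for Gaussian mixture classification. arXiv:2608.06250.
\bibitem[Cai and Zhang(2019)]{CZ}
Cai, T. T. and Zhang, L. (2019). High dimensional linear discriminant analysis: optimality, adaptive algorithm and missing data. \emph{J. R. Stat. Soc. Ser. B} 81, 675--705.
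\bibitem[Chow(1961)]{Chow}
Chow, C. K. (1961). On the characterization of threshold functions. \emph{Proc. Symp. Switching Circuit Theory and Logical Design}, 34--38.
\bibitem[Dan et al.(2020)]{DWR}
Dan, C., Wei, Y. and Ravikumar, P. (2020). Sharp statistical guarantees for adversarially robust Gaussian classification. arXiv:2006.16384.
\bibitem[Fan and Liao(2022)]{FL}
Fan, J. and Liao, Y. (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. \emph{J. Amer. Statist. Assoc.} 117. arXiv:1908.01252.
\bibitem[Gadat et al.(2020)]{GGM}
Gadat, S., Gerchinovitz, S. and Marteau, C. (2020). Optimal functional supervised classification with separation condition. \emph{Bernoulli} 26, 1797--1831.
\bibitem[Giraud and Verzelen(2018)]{GV}
Giraud, C. and Verzelen, N. (2018). Partial recovery bounds for clustering with the relaxed $K$means. arXiv:1807.07547.
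\bibitem[Hsu et al.(2012)]{HKZ}
Hsu, D., Kakade, S. M. and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, no. 52.
\bibitem[Li et al.(2017)]{Li}
Li, T., Yi, X., Caramanis, C. and Ravikumar, P. (2017). Minimax Gaussian classification \& clustering. \emph{Proc. Mach. Learn. Res.} 54, 1--9.
\bibitem[Vershynin(2012)]{Ver}
Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}, 210--268. Cambridge Univ. Press.
\bibitem[Wedin(1972)]{Wedin}
Wedin, P.-\AA. (1972). Perturbation bounds in connection with singular value decomposition. \emph{BIT} 12, 99--111.
\end{thebibliography}

\appendix

\section{Proof of the minimax lower bounds}\label{app_lower}

\subsection{A model with one unknown direction}

Fix $r>0$, $\tau\ge1$ and a subspace $H\subseteq\RR^p$ of dimension $d\ge2$. For an unknown unit vector $u\in H$, consider
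\begin{equation}\label{model_u}
X=Tu+\zeta,\qquad T\mid Y\sim N\bigl((2Y-1)r\tau,\ \tau^2-1\bigr),\qquad\PP(Y=1)=\tfrac12,
\end{equation}
where $\zeta\sim N_p(0,\bI_p)$ is independent of $(T,Y)$. To a classifier $g:\RR^p\to\{0,1\}$ attach the vector
\[
v_g=\sqrt{\pi/2}\;\EE\bigl[(2g(\zeta)-1)\,\zeta\bigr].
\]
It does not depend on $u$. Since $\EE|x^\T\zeta|=\sqrt{2/\pi}$ for every unit vector $x$, we have $\|v_g\|\le1$.

\begin{lemma}[Linearization]\label{lem_lin}
In model \eqref{model_u}, $R_x^*=\Phi(-r)$, and every classifier $g$ satisfies
\[
R_x(g)-R_x^*\ge\frac{r\varphi(r)}{\tau^2}\,(1-u^\T v_g).
\]
\end{lemma}
\begin{proof}
The two class densities are $f_\pm(x)=f(x)\exp(\pm r\,u^\T x/\tau-r^2/2)$, where $f$ is the density of $N_p(0,\bI_p+(\tau^2-1)uu^\T)$. So the Bayes rule is $g^*(x)=\1\{u^\T x\ge0\}$, and its risk is $\Phi(-r)$. As $\tau\ge1$, the density $f$ is at least $1/\tau$ times the density of $\zeta$. Together with $|\sinh t|\ge|t|$, this gives
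\[
R_x(g)-R_x^*=\int_{g\ne g^*}\frac{|f_+-f_-|}{2}\ \ge\ \frac{re^{-r^2/2}}{\tau^2}\,\EE\bigl[|u^\T\zeta|\,\1\{g(\zeta)\ne g^*(\zeta)\}\bigr].
\]
The last expectation equals $\frac12\EE[\,|u^\T\zeta|-(2g(\zeta)-1)u^\T\zeta\,]=(1-u^\T v_g)/\sqrt{2\pi}$.
\end{proof}

\begin{lemma}[Reflection]\label{lem_refl}
In model \eqref{model_u}, every estimator $\wh v=\wh v(\D)$ with $\|\wh v\|\le1$ satisfies
\[
\sup_u\PP_u\Bigl\{1-u^\T\wh v\ge\frac{d}{800\,(d+n\EE T^2)}\Bigr\}\ge\frac14 .
\]
\end{lemma}
\begin{proof}
Draw $u$ uniformly from the unit sphere of $H$. With $m=(\sum_iT_i^2)^{1/2}$, put
\[
S=\frac1m\sum_{i=1}^nT_i\,P_HX_i=mu+\bar\zeta,\qquad s=\frac{S}{\|S\|},\qquad u'=2(u^\T s)s-u .
\]
Here $\bar\zeta$ is standard Gaussian on $H$ and independent of $(u,m)$, and $u'$ is the mirror image of $u$ in the line through $S$. Given $(T_i,X_i,Y_i)_{i\le n}$, the density of $u$ on the sphere is proportional to $\prod_i\exp(-\|X_i-T_iu\|^2/2)$, hence to $\exp(m\,u^\T S)$. The reflection preserves this function and the uniform measure. Therefore $1-u^\T\wh v$ and $1-u'^\T\wh v$ have the same distribution. Their sum is
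\[
2-2(u^\T s)(s^\T\wh v)\ \ge\ 2-2|u^\T s|\ \ge\ 1-(u^\T s)^2=\frac{\|\bar\zeta-(u^\T\bar\zeta)u\|^2}{\|S\|^2}.
\]
The numerator is a $\chi^2_k$ variable with $k=d-1\ge d/2$, and
\[
\PP\{\chi^2_k\le k/50\}\le e^{k/2}\,\EE e^{-25\chi^2_k}=(e/51)^{k/2}<1/4 .
\]
The denominator has mean $d+n\EE T^2$, and exceeds four times its mean with probability at most $1/4$. So, with probability at least $1/2$, the sum is at least $d/\{400(d+n\EE T^2)\}$, and then one of its two terms is at least half of this. As the terms have the same distribution, each does so with probability at least $1/4$. Finally, the supremum over $u$ is at least the average.
\end{proof}

Apply Lemma \ref{lem_refl} to $\wh v=v_{\wh g}$. By Lemma \ref{lem_lin}, every classifier $\wh g$ in model \eqref{model_u} satisfies
\begin{equation}\label{eq_master}
\sup_u\PP_u\Bigl\{R_x(\wh g)-R_x^*\ge\frac{r\varphi(r)}{800\,\tau^2}\cdot\frac{d}{d+n\EE T^2}\Bigr\}\ge\frac14 .
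\end{equation}

\subsection{Proof of Theorem \ref{thm_lower}}

Take $\szy=\bI_K$, $W\sim N_p(0,\sigma^2\bI_p)$ and $\alpha_0=-\alpha_1$. Put $r=\Dt_x/2$, so that $\Dt/\sqrt8\le r\le\Dt/2$.

\paragraph{Unknown means.} Let $A=\sqrt\lambda\,[e_1,\dots,e_K]$ and $\alpha_1=(\Dt/2)u$, where $u$ is a unit vector in $H={\rm span}(e_1,\dots,e_K)$, identified with $\RR^K$. Divide the first $K$ coordinates of $X$ by $\sqrt{\lambda+\sigma^2}$ and the others by $\sigma$. This fixed invertible map yields \eqref{model_u} with $d=K$, $\tau=1$ and $\EE T^2=r^2$. The threshold in \eqref{eq_master} is then of order
\begin{equation}\label{eq_t1}
\min\Bigl(\frac{K}{n\Dt},\Dt\Bigr)e^{-\Dt_x^2/8}.
\end{equation}
Moreover, by $1-\sqrt{1-x}\ge x/2$ with $x=\sigma^2/(\lambda+\sigma^2)$, every model in this family has
\begin{equation}\label{eq_t2}
R_x^*-R_z^*=\Phi(\Dt/2)-\Phi(r)\ge(\Dt/2-r)\varphi(\Dt/2)\ge\frac{\sigma^2\Dt}{8\lambda}\varphi(\Dt/2).
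\end{equation}
Since $\Dt_x\le\Dt$ and $(\omega_n^*)^2\le K/n+2\sigma^2\Dt^2/\lambda$, adding \eqref{eq_t1} and \eqref{eq_t2} proves \eqref{lb_z}.

\paragraph{Unknown loadings.} This family is needed only for \eqref{lb_x}. Let $A=\sqrt\lambda\,[e_1,\dots,e_{K-1},u]$ and $\alpha_1=(\Dt/2)e_K$, where $u$ is a unit vector in $H={\rm span}(e_K,\dots,e_p)$. Divide the first $K-1$ coordinates of $X$ by $\sqrt{\lambda+\sigma^2}$ and the others by $\sigma$. We obtain \eqref{model_u} with $T=\sqrt\lambda\,e_K^\T Z/\sigma$ and
\[
d=p-K+1,\qquad\tau^2=1+\frac{\lambda}{\sigma^2}\le\frac{2\lambda}{\sigma^2},\qquad n\EE T^2=\frac{n\lambda}{\sigma^2}\Bigl(1+\frac{\Dt^2}{4}\Bigr)\ge d .
\]
The threshold in \eqref{eq_master} is now at least a constant multiple of
\begin{equation}\label{eq_t3}
\frac{\sigma^4(p-K)}{\lambda^2n}\cdot\frac{1\wedge\Dt^2}{\Dt}\,e^{-\Dt_x^2/8}.
\end{equation}
The larger of \eqref{eq_t1} and \eqref{eq_t3} is at least half their sum. Using the corresponding family proves \eqref{lb_x}.\qed

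\section{Proofs of the upper bounds}\label{app_upper}

\subsection{Proof of Lemma \ref{lem_margin}}\label{app_margin}

Fix the training data. Since $|2\PP(Y=1\mid Z,W)-1|=\tanh(|L|/2)$,
\[
R_x(\wh g_x)-R_z^*=\EE\bigl[\tanh(|L|/2)\,\1\{\wh g_x(X)\ne\1\{L\ge0\}\}\bigr].
\]
By \eqref{eq_LG}, the two rules can disagree only if $|L|\le c_*|\wh G_x(X)-G_z(Z)|$. The excess risk is thus at most the probability in the statement plus $\frac12\EE[|L|\1\{|L|\le h\}]$. This last term is at most $h$. Also, by \eqref{def_L}, the density of $L$ at $x$ is
\[
\frac{2\sqrt{\pi_0\pi_1}}{\Dt}\,e^{-\Dt^2/8}\cosh(x/2)\,\varphi\Bigl(\frac{x-\ell}{\Dt}\Bigr).
\]
On $[-h,h]$ we have $\cosh(x/2)\le e^{h/2}$ and $|x-\ell|\ge(|\ell|-h)_+$. Integrating gives the other bound.\qed

\subsection{Proof of Theorem \ref{thm_upper}}\label{app_thm_upper}

The quantities $\wh G_x(X)$, $G_z(Z)$, $\Dt$, $\xi$ and $\xi^*$ do not change when we replace $Z$ by $\sz^{-1/2}(Z-\EE Z)$ and $A$ by $A\sz^{1/2}$. So assume $\EE Z=0$ and $\sz=\bI_K$. Then $\szy\preceq\bI_K$, $\alpha_1=\beta/\pi_1$ and $\alpha_0=-\beta/\pi_0$. With \eqref{eq_LG}, this gives
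\[
\sigma_K(A)\ge\sqrt{\lambda_K},\qquad\|\beta\|\le1\wedge\Dt,\qquad\|\alpha_k\|\lesssim1,\qquad\|Z\|_{\psi_2}\lesssim1 .
\]
Put
\[
\eps=\sqrt{(K+\log n)/n},\qquad w=\|\sw\|^{1/2},\qquad\nu=(\xi^*)^{-1/2}+\rho .
\]
We may assume that $n$ is large, so our conditions make $\eps$ and $\nu$ smaller than any given constant. Let $\X_c,\Y_c,\Z_c$ denote $\X,\Y,\Z$ multiplied by $n^{-1/2}\Pi_n$, and let $\W_n=n^{-1/2}\W$. Then $\X_c=\Z_cA^\T+\Pi_n\W_n$ and $\|\Y_c\|\le1$.

\paragraph{Step (a): concentration.} If $B=\U_K$, let the columns of $Q\in\RR^{p\times K}$ be an orthonormal basis of the column space of $A$. If $B=\wt\U_K$, let $Q=B$. In both cases $Q$ is independent of $(\Y,\Z,\W)$. Given $Q$, apply Lemma \ref{lem_cov} with $t\asymp\sqrt{\log n}$ to the vector $(1,Y,Z,Q^\T W/w)\in\RR^{2K+2}$, and read off the blocks of its second moment matrix. With probability $1-O(n^{-1})$,
\begin{gather}
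\|\Z_c^\T\Z_c-\bI_K\|+\|\Z_c^\T\Y_c-\beta\|+|\wh\pi_k-\pi_k|+\|\wh\alpha_k-\alpha_k\|\lesssim\eps,\label{eq_c1}\\
\|\W_nQ\|\lesssim w,\qquad\|Q^\T\W_n^\T\Y_c\|\lesssim w\eps,\label{eq_c2}
\end{gather}
where $\wh\alpha_k$ is the sample mean of $Z$ in class $k$. Next, apply Lemma \ref{lem_quad} with $t=3n$ to $\W^\T x=\sw^{1/2}\sum_ix_i\wt W_i$, for each $x$ in a $1/2$-net of the unit sphere of $\RR^n$ with at most $5^n$ points. With probability at least $1-e^{-n}$,
\begin{equation}\label{eq_c3}
\|\W_n\|\le6\gamma\sqrt{\delta_W}\le\sqrt{\lambda_K}/8 .
\end{equation}
We work on these events. If $B=\wt\U_K$, we also require \eqref{eq_c3} and the first bound of \eqref{eq_c1} for the auxiliary sample. Steps (b)--(d) are deterministic.

\paragraph{Step (b): change of basis.} Consider the sample from which $B$ is computed. The singular values of $\Z_c$ lie in $[1/2,2]$, so two applications of Weyl's inequality give
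\[
\sigma_K(\X_cB)=\sigma_K(\X_c)\ge\tfrac38\sqrt{\lambda_K},\qquad
2\sigma_K(A^\T B)\ge\sigma_K(\Z_cA^\T B)\ge\tfrac14\sqrt{\lambda_K}.
\]
Hence we may define
\[
M=B(A^\T B)^{-1},\qquad\text{which satisfies}\qquad A^\T M=\bI_K,\quad\|M\|\le8/\sqrt{\lambda_K}.
\]
From now on all data matrices refer to the training sample. In the new basis the design is
\[
\F:=\X_cM=\Z_c+\Pi_n\N,\qquad\N:=\W_nM .
\]
We claim that $\|\N-\W_nQQ^\T M\|\lesssim\rho$. If $B=\wt\U_K$, the left-hand side is zero. If $B=\U_K$, then $B=\X_c^\T V\Lambda^{-1}$, where $V$ and the diagonal matrix $\Lambda$ hold the top $K$ left singular vectors and singular values of $\X_c$. Since $(\bI_p-QQ^\T)A=0$,
\begin{equation}\label{eq_wedin}
\|(\bI_p-QQ^\T)B\|\le\|\W_n\|/\sigma_K(\X_c)\lesssim\xi^{-1/2}.
\end{equation}
Multiplying by $\|\W_n\|\,\|(A^\T B)^{-1}\|\lesssim\xi^{-1/2}$ proves the claim. Together with \eqref{eq_c2}, it yields
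\begin{equation}\label{eq_N}
\|\N\|\lesssim\nu,\qquad\|\N^\T\Y_c\|\lesssim\eps+\rho .
\end{equation}

\paragraph{Step (c): the slope.} By \eqref{eq_c1} and \eqref{eq_N}, $\|\F^\T\F-\bI_K\|\lesssim\eps+\nu$ and $\|\F^\T\Y_c-\beta\|\lesssim\eps+\rho$. In particular $\F^\T\F\succeq\bI_K/2$. As $\X_cB=\F A^\T B$ has full column rank,
\[
\wh\theta=Mb\quad\text{and}\quad A^\T\wh\theta=b,\qquad\text{where }b=(\F^\T\F)^{-1}\F^\T\Y_c .
\]
The normal equations $\F^\T\F(b-\beta)=(\F^\T\Y_c-\beta)-(\F^\T\F-\bI_K)\beta$ now give
\begin{equation}\label{eq_b}
\|b-\beta\|\lesssim\eps+\rho+\nu(1\wedge\Dt)\lesssim\omega .
\end{equation}
It follows that $\|b\|\lesssim(1\wedge\Dt)+\omega\lesssim1$ and
\begin{equation}\label{eq_theta}
w\|\wh\theta\|+\|\W_n\wh\theta\|\le(w\|M\|+\|\N\|)\|b\|\lesssim\nu\|b\|\lesssim\omega .
\end{equation}

\paragraph{Step (d): the intercept.} For $k\in\{0,1\}$,
\[
\wh\mu_k^\T\wh\theta-\alpha_k^\T\beta=(\wh\alpha_k-\alpha_k)^\T b+\alpha_k^\T(b-\beta)+\frac1{n\wh\pi_k}\sum_{i:Y_i=k}W_i^\T\wh\theta .
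\]
By the Cauchy--Schwarz inequality, the last term is at most $\|\W_n\wh\theta\|/\sqrt{\wh\pi_k}$ in absolute value. So all three terms are $O(\omega)$, by \eqref{eq_c1}, \eqref{eq_b} and \eqref{eq_theta}. The function $J$ is Lipschitz on compact subsets of $(0,1)\times\RR^2$, whence $|\wh\beta_0-\beta_0|\lesssim\omega$.

\paragraph{Step (e): the risk.} For a new observation,
\[
\wh G_x(X)-G_z(Z)=Z^\T(b-\beta)+W^\T\wh\theta+(\wh\beta_0-\beta_0).
\]
Given the data, each term has subGaussian norm $O(\omega)$. With $h=C'c_*\omega_n$ and $C'$ a large constant, the probability in Lemma \ref{lem_margin} is therefore at most $2n^{-a}$. It remains to evaluate the minimum in that lemma.

If $\Dt\lesssim1$, then $h\asymp\omega_n$, and the minimum is $O(h\wedge(h^2/\Dt))$; for $h>1$ this follows from its first entry alone. If $\Dt\to\infty$ and $\omega_n\to0$, then $h=o(\Dt^2)$ and $h^2/\Dt\asymp\omega_n^2\Dt^3=\omega_n^2e^{o(\Dt^2)}$. If $\Dt\to0$, $\omega_n\to0$ and $\ell\ne0$, then $h\asymp\omega_n$, $(|\ell|-h)_+^2\to\ell^2$ and $1/\Dt=e^{o(1/\Dt^2)}$. These are the three stated bounds.\qed

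\begin{remark}\label{rem_aux}
Theorems 9 and 10 of BW are phrased through an intermediate quantity, of order
\[
\sqrt{a\log n}\,\bigl(\|b-\beta\|+w\|\wh\theta\|\bigr)+\|\wh\theta\|\,\|\W_n(P_B-P_A)\|+\sqrt{\log n/n}.
\]
We did not need it, but it is also $O(\omega_n)$ for $a\gtrsim1$. Indeed, \eqref{eq_c2} holds as well with a basis of the column space of $A$ in place of $Q$. With \eqref{eq_wedin}, this gives $\|\W_nB\|+\|\W_nP_A\|\lesssim\nu\sqrt{\lambda_K}$. The middle term is thus $O(\nu\|b\|)=O(\omega)$.
\end{remark}

\section{Auxiliary lemmas}\label{app_aux}

These two published inequalities are used only in Step (a) of Appendix \ref{app_thm_upper}.

\begin{lemma}[{\citealp[Theorem 5.39 and Remark 5.40]{Ver}}]\label{lem_cov}
Let $V_1,\dots,V_n$ be independent copies of a subGaussian vector $V\in\RR^m$. There are $c,C>0$, depending only on an upper bound for $\|V\|_{\psi_2}$, such that for all $t\ge0$, with probability at least $1-2e^{-ct^2}$,
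\[
\Bigl\|\frac1n\sum_{i=1}^nV_iV_i^\T-\EE[VV^\T]\Bigr\|\le\max(\eta,\eta^2),\qquad\eta=C\sqrt{\frac mn}+\frac t{\sqrt n}.
\]
\end{lemma}

\begin{lemma}[{\citealp[Theorem 2.1]{HKZ}}]\label{lem_quad}
Let $\Sigma\succeq0$, and suppose $\EE\exp(u^\T V)\le\exp(\gamma^2\|u\|^2/2)$ for all $u$. For all $t>0$, with probability at least $1-e^{-t}$,
\[
\|\Sigma^{1/2}V\|^2\le\gamma^2\bigl(\tr(\Sigma)+2\sqrt{t\,\tr(\Sigma^2)}+2t\|\Sigma\|\bigr)\le\gamma^2\bigl(2\,\tr(\Sigma)+3t\|\Sigma\|\bigr).
\]
\end{lemma}

\end{document}
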